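\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, stmaryrd}
\usepackage{geometry}
\usepackage[round]{natbib}

\newcommand\n{\llbracket n \rrbracket}
\newcommand\LG[1]{L(\Gamma(#1))}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\title{An Elementary Proof of the Multiresolution Decomposition\\ for Incomplete Rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution on rankings is often observed only through its marginals on subsets of items. Sibony, Cl\'emen\c{c}on and Jakubowicz showed that every function of rankings splits uniquely into components indexed by these subsets, so that each marginal depends only on the components indexed inside it. Their proof ends with a dimension count, whose input is a theorem on the homology of the complex of injective words. This article proves the full result in about a page, from the definitions alone. The components are obtained by solving a unitriangular system, and comparing two equations of the system shows that they lie in the required spaces. That the dimensions of these spaces are the derangement numbers is then a consequence. The same system also yields a closed formula for the wavelet transform.
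\end{abstract}

\section{Introduction}

People who express preferences over a large catalog usually compare only a few items at a time. The resulting data are \textit{incomplete rankings} $a_1\succ\dots\succ a_k$, on subsets that vary from one observation to the next. The marginals of a ranking model on overlapping subsets share information, and one would like to isolate what each subset contributes on its own.

The multiresolution analysis (MRA) of \citet{SCJ16}, first developed in \citet{CJS14}, does this. To each subset $B$ it attaches the space $H_B$ of functions of rankings of $B$ whose proper marginals all vanish. Its main theorem says that suitably embedded copies of the $H_B$, for $B\subset A$, decompose the space of functions of rankings of $A$ as a direct sum. The difficult assertion is that they span. It is obtained there from the equality of $\dim H_B$ with a derangement number, which is imported from algebraic topology.

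\subsection{Our contributions}

\begin{enumerate}
\item We prove the decomposition theorem of \citet[Section 5.1]{SCJ16} and the fundamental properties stated in their Section 3.2, with the same spaces and operators. No external result is used. Spanning and directness come from one triangular system, and the value of $\dim H_B$ is deduced at the end.
\item The proof needs one commutation identity, which is due to the same authors. We derive it by a symmetry argument, in place of their enumeration and binomial summation.
\item As a by-product, we solve their recursion for the wavelet transform in closed form.
\end{enumerate}

\subsection{Related work}

The proof of \citet{SCJ16} has three parts: the commutation identity, an induction showing that the sum is direct, and the dimension count. The last part uses \citet[Proposition 6.8 and Corollary 6.15]{RSW14}, where $H_B$ is identified with the top homology of the complex of injective words. This in turn rests on \citet{Farmer78}, \citet{BW83} and \citet{RW04}. A later algebraic treatment of the homology of this complex is given by \citet{Gan16}.

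The dimension can also be reached without topology. The space $H_B$ is the null space of the random-to-top shuffle, so it suffices to know that this operator is diagonalizable and to know the multiplicities of its eigenvalues \citep[see][]{Phatarfod91, Brown00}. In that setting, \citet{BCR22} build eigenvectors from null vectors on smaller alphabets, by a technique they trace to Reiner and Wachs. Alternatively, the spaces $H_B$ form the Hopf kernel of the morphism from linear orders to the exponential species, and the Lagrange theorem of \citet{AL13} gives an abstract decomposition with the right dimensions. Either result could replace the topological input, but the proof would still depend on a separate theorem for the dimension. The proof below has no such step.

Defining components by subtracting those of lower order is a classical idea. It underlies the decomposition associated with \citet{Hoeffding48} and, more generally, interaction decompositions \citep[see][]{BPSV20}. The very recursion we use appears in \citet[Section 5.2]{SCJ16}, who deduce it from the theorem as a means of computation. Our observation is that it can be run first, and that it then proves the theorem.

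\subsection{Outline of the paper}

Section \ref{sec:setting} fixes the notation and Section \ref{sec:representation} presents the MRA representation. The whole proof is in Section \ref{sec:construction}, and Section \ref{sec:discussion} comments on it. The Appendix establishes the closed formula, on which nothing else depends.

\section{Setting for the analysis of incomplete rankings}
\label{sec:setting}

All sets $A,B,C,D$ are subsets of $\n=\{1,\dots,n\}$, and the sign $\subset$ allows equality. A \textit{ranking} of $A$ is a word $\pi$ in which each item of $A$, and no other, occurs exactly once. We then write $c(\pi)=A$. The set of rankings of $A$ is $\Gamma(A)$; in particular $\Gamma(\emptyset)$ consists of the empty word $\bar 0$. The space $\LG{A}$ of real functions on $\Gamma(A)$ has dimension $|A|!$, with the Dirac functions $\delta_\pi$ as a basis.

For $C\subset A$ and $\pi\in\Gamma(A)$, let $\pi_{|C}$ be the word left after erasing the items outside $C$. The \textit{marginal operator} $M_C:\LG{A}\to\LG{C}$ is the linear map given by $M_C\delta_\pi=\delta_{\pi_{|C}}$. Thus $M_A$ is the identity on $\LG{A}$, and
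\[
M_DM_C=M_D\qquad\text{for } D\subset C\subset A.
\]
Finally, $d_k$ is the number of permutations of $k$ elements without fixed points (derangements), so that $d_0=1$ and $d_1=0$.

\section{The MRA representation}
\label{sec:representation}

\subsection{Definitions}

The two following definitions are those of \citet{SCJ16}.

\begin{definition}[Spaces $H_B$]
For $B\subset\n$, let
\[
H_B=\{X\in\LG{B} \mid M_DX=0 \text{ for all } D\subsetneq B\}.
\]
\end{definition}

\begin{definition}[Synthesis operators]
\label{def:phi}
The linear operator $\phi_A:\bigoplus_{B\subset\n}\LG{B}\to\LG{A}$ acts as follows on $\delta_\pi$, for $\pi\in\Gamma(B)$. If $B\subset A$, then $\phi_A\delta_\pi$ is the uniform probability distribution on the rankings of $A$ that contain $\pi$ as a contiguous subword. If $B\not\subset A$, then $\phi_A\delta_\pi=0$.
\end{definition}

There are $(|A|-|B|+1)!$ such rankings when $\emptyset\neq B\subset A$, and $|A|!$ when $B=\emptyset$. Note that $\phi_A$ is the identity on $\LG{A}$.

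\begin{remark}
\citet{SCJ16} leave singletons out of their index sets. Keeping them avoids case distinctions and changes nothing else. Indeed the marginal on a singleton, like the marginal on $\emptyset$, only records the total mass, so $H_{\{b\}}=\{0\}$ and the extra summands below are zero.
\end{remark}

\subsection{Main properties}

\begin{theorem}[Fundamental properties]
\label{th:properties}
There is a linear operator
\[
\Psi=(\Psi_B)_{B\subset\n}:\ \bigoplus_{A\subset\n}\LG{A}\to\bigoplus_{B\subset\n}H_B,
\]
called the wavelet transform, such that the following holds for all $A\subset\n$ and $F\in\LG{A}$.
\begin{itemize}
\item $\Psi F$ belongs to $\bigoplus_{B\subset A}H_B$, and it is the only element of this space that $\phi_A$ maps to $F$.
\item For all $C\subset A$, one has $M_CF=\phi_C\Psi F$, and $\Psi_BM_CF=\Psi_BF$ for every $B\subset C$.
\end{itemize}
\end{theorem}

Taking the marginal on $C$ therefore amounts to discarding the components $\Psi_BF$ with $B\not\subset C$. The theorem is proved in Subsection \ref{subsec:transform}.

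\section{The construction of the MRA representation}
\label{sec:construction}

\subsection{The multiresolution decomposition}

\begin{theorem}[Multiresolution decomposition]
\label{th:decomposition}
For every $A\subset\n$,
\[
\LG{A}=\bigoplus_{B\subset A}\phi_A(H_B).
\]
Moreover, for every $B\subset A$:
\begin{enumerate}
\item $\phi_A$ is injective on $H_B$;
\item $M_C\phi_AX=\phi_CX$ for all $X\in H_B$ and $C\subset A$;
\item $\dim H_B=d_{|B|}$.
\end{enumerate}
\end{theorem}

We begin with Property 2.

\begin{lemma}[Localization]
\label{lem:localization}
If $B,C\subset A$ and $X\in H_B$, then $M_C\phi_AX=\phi_CX$. In particular this marginal is zero unless $B\subset C$.
\end{lemma}

\begin{proof}
Let $\pi\in\Gamma(B)$. Call \textit{blocks} the word $\pi$, if it is not empty, and the single items of $A\setminus B$. Then $\phi_A\delta_\pi$ is the law of the word formed by concatenating the blocks in a uniformly random order. Erase the items outside $C$. Whatever the order, the blocks that survive are $\pi_{|B\cap C}$, if it is not empty, and the items of $C\setminus B$. By symmetry, all orders of the survivors are equally likely. Hence $M_C\phi_A\delta_\pi=\phi_C\delta_{\pi_{|B\cap C}}$, and by linearity
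\[
M_C\phi_AX=\phi_CM_{B\cap C}X.
\]
If $B\subset C$, the right-hand side is $\phi_CX$. Otherwise it is zero because $X\in H_B$, and $\phi_CX$ is zero by definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:decomposition}]
Fix $F\in\LG{A}$ and consider the system
\begin{equation}
\sum_{B\subset C}\phi_CX_B=M_CF,\qquad C\subset A,\tag{$E_C$}
\end{equation}
where each unknown $X_B$, for $B\subset A$, ranges over the \textit{whole} space $\LG{B}$. Since $\phi_CX_C=X_C$, equation $(E_C)$ gives $X_C$ in terms of the $X_B$ with $B\subsetneq C$. The system thus has exactly one solution.

\medskip\noindent
\textit{Existence.} We show by induction on $|C|$ that this solution satisfies $X_C\in H_C$. There is nothing to check for $C=\emptyset$. Suppose that $X_B\in H_B$ for all $B\subsetneq C$, and let $D\subsetneq C$. Apply $M_D$ to $(E_C)$, using Lemma \ref{lem:localization} on the terms with $B\subsetneq C$. This gives
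\[
M_DX_C+\sum_{B\subset D}\phi_DX_B=M_DF.
\]
Subtracting $(E_D)$ leaves $M_DX_C=0$, as required. Equation $(E_A)$ now reads $F=\sum_{B\subset A}\phi_AX_B$, with each $X_B$ in $H_B$.

\medskip\noindent
\textit{Uniqueness.} Suppose that $F=\sum_{B\subset A}\phi_AY_B$ with $Y_B\in H_B$. Applying $M_C$ and Lemma \ref{lem:localization} shows that $(Y_B)$ satisfies $(E_C)$ for every $C\subset A$, so $Y_B=X_B$ for all $B$. We have proved that
\begin{equation}
\label{eq:bijection}
\phi_A:\ \bigoplus_{B\subset A}H_B\to\LG{A}\quad\text{is bijective},
\end{equation}
which is the direct sum decomposition together with Property 1.

\medskip\noindent
\textit{Dimension.} For every $A\subset\n$,
\[
\sum_{B\subset A}\dim H_B=|A|!=\sum_{B\subset A}d_{|B|}.
\]
The first equality follows from \eqref{eq:bijection}, and the second sorts the permutations of $A$ by the set $B$ of points they move. By induction on $|A|$, the terms with $B\subsetneq A$ agree on both sides. Hence $\dim H_A=d_{|A|}$.
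\end{proof}

\begin{example}
\label{ex:three}
Let $A=\{1,2,3\}$ and $F=\delta_{123}$. The system gives first $X_\emptyset=\delta_{\bar 0}$, then $X_{\{a,b\}}=\frac12(\delta_{ab}-\delta_{ba})$ for $a<b$, and finally
\[
X_A=\tfrac13(\delta_{123}+\delta_{321})-\tfrac16(\delta_{132}+\delta_{213}+\delta_{231}+\delta_{312}).
\]
Every value of a pairwise marginal of $X_A$ equals $\frac13-\frac16-\frac16=0$, although this was not imposed.
\end{example}

\subsection{The construction of the wavelet transform}
\label{subsec:transform}

\begin{proof}[Proof of Theorem \ref{th:properties}]
Define $\Psi$ on each $\LG{A}$ as the inverse of the linear bijection \eqref{eq:bijection}. The first assertion holds by construction, and $(\Psi_BF)_{B\subset A}$ is the solution of the system above. Equation $(E_C)$ says that
\[
M_CF=\sum_{B\subset C}\phi_C\Psi_BF=\phi_C\Psi F.
\]
By uniqueness of the decomposition of $M_CF$ in $\LG{C}$, it follows that $\Psi_BM_CF=\Psi_BF$ for $B\subset C$.
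\end{proof}

Both theorems are now proved. In addition, the system can be solved explicitly. Define numbers $\beta_{i,j}$ by the power series
\[
\sum_{i,j\geq0}\beta_{i,j}x^iy^j=\frac{x-y}{e^x-e^y}=1-\frac{x+y}{2}+\frac{x^2+4xy+y^2}{12}+\cdots.
\]

\begin{proposition}[Closed formula for the wavelet transform]
\label{prop:formula}
Let $F\in\LG{A}$ and $m=\sum_{\sigma\in\Gamma(A)}F(\sigma)$. For a ranking $\pi=\pi_1\dots\pi_k$ of a nonempty subset of $A$, set $G(\pi)=M_{c(\pi)}F(\pi)-m/k!$. Then $\Psi_\emptyset F=m\,\delta_{\bar 0}$ and, for every such $\pi$,
\[
\Psi_{c(\pi)}F(\pi)=\sum_{\substack{i,j\geq 0\\ i+j<k}}\beta_{i,j}\,G(\pi_{i+1}\dots\pi_{k-j}).
\]
\end{proposition}

The proof is in the Appendix. Since $G$ vanishes on one-letter words, the case $k=3$ is
\[
\Psi_{\{a,b,c\}}F(abc)=G(abc)-\tfrac12G(ab)-\tfrac12G(bc).
\]
For $F=\delta_{123}$ and $abc=123$ this equals $\frac56-\frac14-\frac14=\frac13$, in agreement with Example \ref{ex:three}.

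\section{Discussion}
\label{sec:discussion}

For functions of independent variables, the Hoeffding components are given by inclusion--exclusion, which uses the fact that the embeddings between subsets compose. The synthesis operators do not compose: $\phi_{\{1,2,3,4\}}\phi_{\{1,2,3\}}\delta_{12}$ is supported on four rankings, and $\phi_{\{1,2,3,4\}}\delta_{12}$ on six. The triangular system is unaffected, because each component is embedded in a single step from its own subset. The proof of Theorem \ref{th:decomposition} uses only Lemma \ref{lem:localization} and the fact that $\phi_A$ is the identity on $\LG{A}$. It therefore applies to any other family of linear embeddings with these two properties.

\citet[Section 6]{SCJ16} also describe the spaces $\bigoplus_{|B|=k}H_B$ as representations of the symmetric group. That is a separate result, due to \citet{RSW14}, and we do not reprove it.

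\section{Conclusion}

The MRA representation follows from a symmetry of uniformly random orders and from forward substitution in a triangular system. The derangement numbers need not be known beforehand, since they are the only dimensions compatible with the decomposition.

\appendix

\section{Proof of Proposition \ref{prop:formula}}

Equation $(E_\emptyset)$ gives $\Psi_\emptyset F=m\,\delta_{\bar 0}$. Let $V$ be the space of real functions on the rankings of nonempty subsets of $A$, and define $X\in V$ by $X(\pi)=\Psi_{c(\pi)}F(\pi)$. The nonempty contiguous subwords of $\pi=\pi_1\dots\pi_k$ are obtained by removing $i$ letters on the left and $j$ on the right, with $i+j<k$. By Definition \ref{def:phi}, evaluating $(E_{c(\pi)})$ at $\pi$ therefore yields
\[
G(\pi)=\sum_{i+j<k}\frac{X(\pi_{i+1}\dots\pi_{k-j})}{(i+j+1)!}.
\]
This expansion is also found in \citet[Section 5.2]{SCJ16}. To invert it, define operators $S$ and $T$ on $V$ by
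\[
Sf(\pi)=f(\pi_2\dots\pi_k)\qquad\text{and}\qquad Tf(\pi)=f(\pi_1\dots\pi_{k-1}),
\]
both values being $0$ when $k=1$. They commute and are nilpotent, so substituting $(S,T)$ for $(x,y)$ is a ring homomorphism on formal power series. The expansion says that $G=g(S,T)X$, where
\[
g(x,y)=\sum_{i,j\geq0}\frac{x^iy^j}{(i+j+1)!}=\sum_{r\geq1}\frac{1}{r!}\,\frac{x^r-y^r}{x-y}=\frac{e^x-e^y}{x-y}.
\]
The series $g$ has constant term $1$, and its reciprocal is $\sum\beta_{i,j}x^iy^j$. Hence $X=\sum\beta_{i,j}S^iT^jG$, which is the stated formula. \qed

\end{document}
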